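\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\kro}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\renewcommand{\pmod}[1]{\;(\mathrm{mod}\,#1)}

\title{Hurwitz class numbers on square classes:\\ a proof with two primes}
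\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small\noindent
\textbf{Abstract:}
Beckwith, Raum, and Richter showed that a Ramanujan-type congruence for Hurwitz
class numbers spreads from one arithmetic progression to its whole square class.
We deduce this in a few lines from the Hurwitz class number formula and
Dirichlet's theorem on primes, without modular forms. Their divisibility theorem
for non-holomorphic congruences, on which the original proof depends, then
follows from a short argument with the Eichler--Selberg trace formula in
weight~$2$. As an application, we recover their theorem on imaginary quadratic
fields with prescribed split primes.
\\[.3\baselineskip]
\textsf{\textbf{Hurwitz class numbers}} {\tiny$\blacksquare$}
\textsf{\textbf{Ramanujan-type congruences}} {\tiny$\blacksquare$}
\textsf{\textbf{trace formula}}
\\[.2\baselineskip]
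\textsf{\textbf{MSC Primary: 11E41}} {\tiny$\blacksquare$}
\textsf{\textbf{MSC Secondary: 11F33, 11R29}}
\end{abstract}

\noindent
The Hurwitz class number~$H(D)$ counts classes of positive definite binary
quadratic forms of discriminant~$-D$, weighted by their automorphisms. For a
fundamental discriminant~$-D<-4$ it is the class number~$h(-D)$
of~$\QQ(\sqrt{-D})$, so its residue modulo a prime~$\ell$ detects $\ell$-torsion
in the class group.

A \emph{Ramanujan-type congruence} modulo~$\ell$ on~$a\ZZ+b$ is the assertion
that $H(an+b)\equiv 0\pmod{\ell}$ for every~$n\in\ZZ$. Beckwith, Raum, and
Richter~\cite{BRR20,BRR22} initiated the study of these congruences. Two of
their examples are
\begin{gather*}
  H(5^3n+5^2)\equiv 0\pmod{5}
  \qquad\text{and}\qquad
  H(3^3n+3^2)\equiv 0\pmod{5}.
\end{gather*}
They call a congruence \emph{non-holomorphic} if~$-b$ is a square modulo~$a$, as
in the first example, and \emph{holomorphic} otherwise. The names record whether
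the generating series of the~$H(an+b)$ is mock modular or modular.

The purpose of this note is to give short proofs of Theorems~A and~B
of~\cite{BRR22}. We keep their labels. The statements below include the
divisibility~$\ell\mid a$ from~\cite{BRR20} and the prime~$\ell=3$, which was
added in~\cite{BRR24}.

\begin{maintheorem}\label{thm:A}
Let~$\ell$ be an odd prime, and let~$a\ge 1$ and~$b$ be integers such that~$-b$
is a square modulo~$a$. A Ramanujan-type congruence modulo~$\ell$ on~$a\ZZ+b$
can hold only if~$\ell\mid a$ and~$\ell\mid b$.
\end{maintheorem}

The theorem on square classes applies to both kinds of congruences.

\begin{maintheorem}\label{thm:B}
Let~$\ell$ be an odd prime, and let~$a\ge 1$ and~$b$ be integers. A
Ramanujan-type congruence modulo~$\ell$ on~$a\ZZ+b$ implies one on~$a\ZZ+bu^2$
for every integer~$u$ co-prime to~$a$.
\end{maintheorem}

In~\cite{BRR22}, Theorem~\ref{thm:A} is derived from the main theorem
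of~\cite{BRR20}, the holomorphic projection of products of Zagier's Eisenstein
series with theta series, and a theorem of Serre that rests on Galois
representations. The holomorphic case of Theorem~\ref{thm:B} is obtained from the
$q$-expansion principle, following Radu~\cite{Radu}. The non-holomorphic case
needs in addition Theorem~\ref{thm:A} and a second holomorphic projection. The
sequel~\cite{BRR24} retains these proofs. Recent work of Rolen~\cite{Rolen} and
Wang~\cite{Wang} on congruences of mock modular forms removes the
non-holomorphic part by twists or Hecke operators, and then also appeals to the
$q$-expansion principle.

Our proof of Theorem~\ref{thm:B} treats both cases at once. It consists of the
identity
\begin{gather*}
  H(p^2m)+H(p'^2m)=(p+p'+2)\,H(m),
\end{gather*}
valid for primes~$p,p'\nmid 2m$ with~$p'\equiv -p\pmod{4m}$, together with a
suitable choice of~$p$ and~$p'$. We then reverse the original order of deduction
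and obtain Theorem~\ref{thm:A} from Theorem~\ref{thm:B}. The same argument
yields the following result, which for sets of odd primes is contained in
Theorem~A of~\cite{BRR24}.

\begin{maincorollary}\label{cor:C}
For every odd prime~$\ell$ and every finite set~$S$ of primes, some imaginary
quadratic field in which all primes of~$S$ split has class number co-prime
to~$\ell$.
\end{maincorollary}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item
The proof of Theorem~\ref{thm:B} applies without change to congruences modulo
any power of~$\ell$.

\item
Class number relations were used to prove indivisibility results by
Hartung~\cite{Hartung}, and trace formulas by Horie~\cite{Horie} and
Wiles~\cite{Wiles}. Wiles also prescribes inert and ramified primes, but
excludes split primes that are congruent to~$-1$ modulo~$\ell$.

\item
Our proof of Theorem~\ref{thm:A} keeps one idea from~\cite{BRR20,BRR22}: a sum of
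minima of complementary divisors is incompatible with the action of Hecke
operators modulo~$\ell$. The saving comes from using only operators~$\rmU_n$ for
which~$n$ has the same prime divisors as the level. Their traces involve a single
square class, and the pigeonhole principle takes the place of Serre's theorem.
The idempotent powers of~$\rmU_p$ that we use are familiar from Hida's ordinary
projector.

\item
Theorems~C and~D of~\cite{BRR22} are applications of Theorem~\ref{thm:B}. The
arguments given there for them are elementary, and we do not revisit them.
\end{enumerate}
\end{remark}

Section~\ref{sec:prelim} states the two classical formulas that we need.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:square}, using only the first
of them. Section~\ref{sec:nonhol} contains the proof of Theorem~\ref{thm:A}, and
Section~\ref{sec:appl} that of Corollary~\ref{cor:C}.

\section{Preliminaries}\label{sec:prelim}

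As usual, $H(0)=-\frac1{12}$, and~$H(m)=0$ if~$m<0$ or~$m\equiv 1,2\pmod{4}$. Two
rational numbers are congruent modulo~$\ell$ if their difference lies
in~$\ell\ZZ_{(\ell)}$, where~$\ZZ_{(\ell)}$ is the ring of $\ell$-integral
rationals. We write~$\rad(n)$ for the product of the distinct prime divisors
of~$n$, and~$\sigma_1(n)$ for the sum of its divisors. Divisors are always
positive. A divisor~$d$ of~$n$ is \emph{exact}, written~$d\parallel n$,
if~$\gcd(d,n/d)=1$.

\subsection{The Hurwitz class number formula}

For a fundamental discriminant~$-D<0$ and an integer~$f\ge1$, one has (see for
example~\cite{Cohen})
\begin{gather}\label{eq:hurwitz}
  H(Df^2)
  =
  H(D)\prod_{p^r\parallel f}
  \Bigl(\sigma_1(p^r)-\kro{-D}{p}\,\sigma_1(p^{r-1})\Bigr),
\end{gather}
where~$p$ runs through the prime divisors of~$f$ and~$\kro{-D}{\cdot}$ is the
Kronecker symbol. We use two special cases.

\begin{lemma}\label{la:hurwitz}
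Let~$m$ be a positive integer.
\begin{enumerate}[label=\textup{(\roman*)}]
\item
If~$p\nmid 2m$ is a prime, then $H(p^2m)=\bigl(p+1-\kro{-m}{p}\bigr)H(m)$.
\item
If~$\beta\ge1$ and~$m\equiv-1\pmod{8\beta}$, then $H(\beta^2m)=\beta H(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If~$m\equiv1,2\pmod{4}$, then both sides of~(i) vanish and~(ii) does not apply.
Otherwise write~$m=Df^2$ with~$-D$ fundamental. In~(i) we have~$p\nmid f$
and~$\kro{-D}{p}=\kro{-m}{p}$, so the claim follows from~\eqref{eq:hurwitz}.
In~(ii), every prime~$p\mid\beta$ satisfies~$p\nmid f$
and~$\kro{-D}{p}=\kro{-m}{p}=1$. Passing from~$f$ to~$\beta f$ therefore
multiplies~\eqref{eq:hurwitz} by $\sigma_1(p^r)-\sigma_1(p^{r-1})=p^r$ for
each~$p^r\parallel\beta$.
\end{proof}

\subsection{The Eichler--Selberg trace formula}\label{ssec:trace}

Let~$\rmS_2(N)$ be the space of cusp forms of weight~$2$ for~$\Gamma_0(N)$. If
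all prime divisors of~$n$ divide~$N$, the Hecke operator~$\rmT_n$ on this space
is
\begin{gather*}
  \rmU_n:\ \sum_{j\ge1}c(j)q^j\longmapsto\sum_{j\ge1}c(nj)q^j .
\end{gather*}
Clearly~$\rmU_{nn'}=\rmU_n\rmU_{n'}$. The forms with integral Fourier
coefficients constitute a lattice~$L$ with $L\otimes\mathbb{C}=\rmS_2(N)$
(see~\cite[Theorem~3.52]{Shimura}), and~$\rmU_n$ preserves~$L$. We fix a basis
of~$L$ and regard the~$\rmU_n$ as integral matrices.

We quote the trace formula for square-free level from Popa~\cite{Popa}
(Theorem~3, with the evaluation of~$\Phi$ and~$C_N$ given after Theorem~4). An
equivalent formula goes back to Cohen and Oesterl\'e.

\begin{theorem}[Eichler--Selberg trace formula]\label{thm:trace}
For square-free~$N$ and every~$n\ge1$, the trace of\/~$\rmT_n$ on~$\rmS_2(N)$
equals
\begin{gather*}
  \sum_{\substack{d\mid n\\ \gcd(d,N)=1}}\frac nd
  \;-\;\frac12\sum_{t^2\le4n}\nu(t)
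     \sum_{\substack{w\mid N\\ w^2\mid 4n-t^2}} w\,H\Bigl(\frac{4n-t^2}{w^2}\Bigr)
  \;-\;\frac12\sum_{dd'=n}\Phi(d,d')\min(d,d').
\end{gather*}
Here~$\nu(t)$ is the number of~$\alpha\in(\ZZ/N\ZZ)^\times$ with
$\alpha^2-t\alpha+n\equiv0\pmod{N}$, and~$\Phi(d,d')$ is the number of
factorizations~$N=rr'$ with~$\gcd(r,d)=\gcd(r',d')=1$.
\end{theorem}

The formula collapses when~$n$ and~$N$ have the same prime divisors.

\begin{lemma}\label{la:trace}
If\/~$\rad(n)=N>1$, then on~$\rmS_2(N)$ we have
\begin{gather*}
  \tr\rmU_n
  =
  n-\frac12\sum_{\substack{t^2\le 4n\\ \gcd(t,N)=1}}H(4n-t^2)-\lambda(n),
  \quad\text{where}\quad
  \lambda(n):=\frac12\sum_{d\parallel n}\min(d,n/d).
\end{gather*}
\end{lemma}

\begin{proof}
Only~$d=1$ occurs in the first sum of Theorem~\ref{thm:trace}. Since~$N\mid n$,
the condition on the unit~$\alpha$ reads~$\alpha\equiv t\pmod{N}$.
Hence~$\nu(t)=1$ if~$\gcd(t,N)=1$, and~$\nu(t)=0$ otherwise. In the former
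case~$4n-t^2$ is co-prime to~$N$, which forces~$w=1$. Finally, a prime dividing
both~$d$ and~$d'$ divides~$N$ but can divide neither~$r$ nor~$r'$,
so~$\Phi(d,d')=0$ unless~$\gcd(d,d')=1$. In that case, the only admissible
factorization is~$r=\rad(d')$, $r'=\rad(d)$.
\end{proof}

For instance, $n=14$ gives
$14-\bigl(H(55)+H(47)+H(31)\bigr)-(1+2)=14-12-3=-1$, which is the $14$th
coefficient of the newform that spans~$\rmS_2(14)$.

\section{Congruences on square classes}\label{sec:square}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let~$m\equiv bu^2\pmod{a}$. We must show that~$H(m)\equiv0\pmod{\ell}$. This is
trivial if~$m<0$. If~$m=0$, then~$a\mid b$, and it is part of the hypothesis.
So let~$m>0$.

Lift the inverse of~$u$ modulo~$a$ to a unit~$v$ modulo~$4a\ell m$. By
Dirichlet's theorem, there are primes
\begin{gather*}
  p\equiv v\pmod{4a\ell m}
  \qquad\text{and}\qquad
  p'\equiv -v\pmod{4a\ell m}.
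\end{gather*}
Both~$p^2m$ and~$p'^2m$ are congruent to~$v^2u^2b\equiv b$ modulo~$a$, so the
hypothesis applies to them. The Kronecker symbol~$\kro{-4m}{\cdot}$ is an odd
Dirichlet character modulo~$4m$, and hence $\kro{-m}{p'}=-\kro{-m}{p}$. Now
Lemma~\ref{la:hurwitz}(i) gives
\begin{gather*}
  (p+p'+2)\,H(m)=H(p^2m)+H(p'^2m)\equiv0\pmod{\ell}.
\end{gather*}
The factor~$p+p'+2$ is congruent to~$2$ modulo~$\ell$, so it is a unit
in~$\ZZ_{(\ell)}$. Therefore $H(m)\equiv0\pmod{\ell}$.
\end{proof}

\section{Divisibility for non-holomorphic congruences}\label{sec:nonhol}

We first treat the case~$b=-1$ of Theorem~\ref{thm:A}, to which
Lemma~\ref{la:hurwitz}(ii) will reduce the general one.

\begin{proposition}\label{prop:minus-one}
Let~$\ell$ be an odd prime and~$M\ge1$ an integer. There is a positive
integer~$m\equiv-1\pmod{M}$ with~$H(m)\not\equiv0\pmod{\ell}$.
\end{proposition}

\begin{proof}
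Replacing~$M$ by a multiple, we may assume that~$2\ell\mid M$. Put~$N=\rad(M)$.
Suppose that the claim fails, so that we have a Ramanujan-type congruence
on~$M\ZZ-1$. By Theorem~\ref{thm:B}, we have one on~$M\ZZ-t^2$ for every~$t$
co-prime to~$N$. Lemma~\ref{la:trace} then shows that
\begin{gather}\label{eq:trace-lambda}
  \tr\rmU_n\equiv-\lambda(n)\pmod{\ell}
  \qquad\text{whenever $M\mid n$ and $\rad(n)=N$.}
\end{gather}
We will find two such~$n$ for which the left sides agree modulo~$\ell$ and the
right sides do not.

The powers of an integral matrix are eventually periodic modulo~$\ell$. Let~$e$
be a common multiple of~$\ell-1$ and of the periods of the~$\rmU_p$ for the
primes~$p\mid N$. If we take~$e$ large enough, then~$M\mid N^e$ and
$\rmU_p^{2e}\equiv\rmU_p^{e}\pmod{\ell}$ for all~$p\mid N$. For
every~$k=\prod_{p\mid N}p^{r_p}$ with all~$r_p\ge1$, it follows that
\begin{gather*}
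  \rmU_{k^e}=\prod_{p\mid N}\bigl(\rmU_p^e\bigr)^{r_p}
  \equiv\prod_{p\mid N}\rmU_p^e\pmod{\ell}.
\end{gather*}
By~\eqref{eq:trace-lambda}, the residue of~$\lambda(k^e)$ modulo~$\ell$ is
therefore the same for all~$k$ with~$\rad(k)=N$.

We can also compute this residue directly. Write~$k=xz$, where~$x$ is a power
of~$\ell$ and~$\ell\nmid z$. In a factorization of~$k^e$ into two co-prime
factors, exactly one factor is co-prime to~$\ell$, and it equals~$d^e$ for
some~$d\parallel z$. We have~$d^e\equiv1\pmod{\ell}$ by Fermat's little theorem,
while the other factor is divisible by~$\ell$. Hence
\begin{gather}\label{eq:count}
  \lambda(k^e)=\sum_{d\parallel z}\min(d,xz/d)^e
  \equiv\#\bigl\{d\parallel z\,:\,d^2<xz\bigr\}\pmod{\ell}.
\end{gather}

Fix a power~$x>N$ of~$\ell$, and let~$y$ be the largest number of the
form~$2^jN/\ell$, $j\ge0$, that is less than~$x$. Since~$x$ is odd, we have
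\begin{gather*}
  y<x<2y.
\end{gather*}
Since~$N/\ell$ is even, $y$ and~$2y$ have the same prime divisors as~$N/\ell$,
say~$s$ of them. Thus each has~$2^s$ exact divisors, and~\eqref{eq:count} applies
to both~$z=y$ and~$z=2y$.

If~$z=y$, every exact divisor satisfies~$d^2\le y^2<xz$, and the count
in~\eqref{eq:count} is~$2^s$. If~$z=2y$, every exact divisor other than~$z$ is at
most~$y$ and again satisfies~$d^2<xz$, whereas~$z^2>xz$. The count is
then~$2^s-1$. We arrive at~$2^s\equiv2^s-1\pmod{\ell}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let~$\beta$ be any positive integer with~$\beta^2\equiv-b\pmod{a}$.
Proposition~\ref{prop:minus-one} provides a positive~$m\equiv-1\pmod{8a\beta}$
with~$H(m)\not\equiv0\pmod{\ell}$. Since~$\beta^2m\equiv b\pmod{a}$,
Lemma~\ref{la:hurwitz}(ii) and the congruence on~$a\ZZ+b$ give
\begin{gather*}
  \beta H(m)=H(\beta^2m)\equiv0\pmod{\ell}.
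\end{gather*}
Hence~$\ell\mid\beta$. The same argument applies to~$\beta+a$, so~$\ell\mid a$.
Now~$b\equiv-\beta^2\pmod{a}$ shows that~$\ell\mid b$.
\end{proof}

\section{Proof of Corollary~\ref{cor:C}}\label{sec:appl}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Take~$m$ as in Proposition~\ref{prop:minus-one} for~$M=8\prod_{p\in S}p$, and
write~$m=Df^2$ with~$-D$ fundamental. For each prime~$p\mid M$ we have
$\kro{-D}{p}=\kro{-m}{p}=1$, so~$p$ splits in~$\QQ(\sqrt{-D})$. In particular~$2$
splits, whence~$D\ne3,4$ and~$H(D)=h(-D)$. By~\eqref{eq:hurwitz}, $H(m)$ is an
integral multiple of~$h(-D)$. Therefore~$\ell\nmid h(-D)$.
\end{proof}

\end{document}
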